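\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Exas}[Theorem]{Examples}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Bim}{Bim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\itg}{\mathrm{int}}
\newcommand{\ot}{\otimes}

\title{Tannaka--Kre\u{\i}n duality for actions of locally compact quantum groups}
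\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An action of a locally compact quantum group $\G$ on a von Neumann algebra produces a module W$^*$-category over the tensor category $\Rep(\G)$ of all unitary representations. We determine which module categories arise in this way. Actions up to equivariant Morita equivalence correspond bijectively to the module W$^*$-categories with a generator in which $\Mor(X,\lambda\ot X)\neq0$ for all $X\neq0$, where $\lambda$ is the regular representation. This condition is automatic if and only if $\G$ is compact. We also classify actions up to isomorphism, identify the categories of ergodic actions, and show that faithful fiber functors correspond to Galois objects. The duality of De Commer and Yamashita for compact quantum homogeneous spaces is a special case.
\end{abstract}

\emph{Keywords}: locally compact quantum groups; von Neumann algebras; ergodic actions; module categories; Galois objects

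AMS 2020 \emph{Mathematics subject classification}: 46L67; 46L55; 46M15

\section*{Introduction}

Tannaka--Kre\u{\i}n duality describes a compact group through its representations, and S.L.~Woronowicz showed that the same is possible for compact quantum groups \cite{Wor}. It is natural to ask for such a description of the spaces on which a quantum group acts. For ergodic actions of a compact quantum group $\G$, an answer was given by C.~Pinzari and J.~Roberts \cite{PR}, after the case of full quantum multiplicity had been settled in \cite{BDV}. K.~De Commer and M.~Yamashita then proved that these actions, up to equivariant Morita equivalence, correspond to the connected semi-simple module C$^*$-categories over the finite-dimensional representations of $\G$, and also to the connected tensor functors into bi-graded Hilbert spaces \cite[Theorem 6.4]{DY}. This is an operator algebraic counterpart of a theorem of V.~Ostrik \cite{Ost}.

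Their theorem has been developed in two directions. S.~Neshveyev removed the ergodicity assumption \cite{Nes}, and there are versions for operator algebras internal to a rigid tensor C$^*$-category \cite{JP,She}. These results depend on the decomposition of representations into irreducibles and on the existence of conjugates. For a \emph{locally compact} quantum group neither tool is available. In that setting the closest work is by J.~De Ro \cite{DR1,DR3}. He attached module W$^*$-categories to actions on von Neumann algebras, proved that they determine the equivariant Morita class, and identified the module functors between them with equivariant correspondences. The categories in these theorems are assumed to come from actions.

Our subject is the existence half of the duality: to recognize these categories among all module categories, and to build an action from an abstract one. We do this for every locally compact quantum group, with no regularity, amenability or separability assumption. A new hypothesis is unavoidable, because every non-compact $\G$ has a non-zero module category on which the regular representation $\lambda$ acts as zero. For connected categories this turns out to be the only obstruction. In general the criterion is
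\[
\Mor(X,\lambda\ot X)\neq 0\qquad\text{for every object }X\neq0.
\]
Module W$^*$-categories with a generator which satisfy it correspond to Morita classes of actions (Theorem \ref{TheoMorita}). A pointed version classifies actions up to isomorphism (Theorem \ref{TheoPointed}), and Theorem \ref{TheoHom} extends the three-fold correspondence of \cite{DY} to all locally compact quantum groups. We work with von Neumann algebras throughout. For ergodic actions of compact quantum groups this loses nothing, but the C$^*$-algebraic theorem of \cite{Nes} on non-ergodic actions is not a special case of our results.

The algebra attached to an object $X$ is cut out of $\End(\lambda\ot X)$ by one commutation relation, so no spectral subspaces are needed. The idea is related to de-equivariantization of fusion categories \cite{DGNO} and to Landstad's characterization of crossed products \cite{Lan,VV}. The use of Fell absorption to descend from a crossed product to the underlying algebra is also central to De Ro's treatment of module functors. The uniqueness statements below are in substance his. We reprove them, since they follow quickly from the construction.

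The paper is arranged as follows. The \emph{first} and \emph{second sections} collect what we need on quantum groups and on module W$^*$-categories. The \emph{third section} passes from actions to categories, and the \emph{fourth section} from categories to actions. In the \emph{fifth section} we compare the two passages and obtain the duality theorems. The \emph{sixth section} treats equivariant homomorphisms. The \emph{appendix} translates module categories into tensor functors, and shows by examples that the hypotheses cannot be dropped.

\paragraph{Conventions} Inner products are linear in the second variable, and $\omega_{\xi,\eta}(T)=\langle\xi,T\eta\rangle$. A vector of a Hilbert space $K$ is also viewed as an operator $\C\to K$, and $(e_k)$ denotes an orthonormal basis of the space at hand. Tensor products of von Neumann algebras and of their modules are $\sigma$-weakly completed. Infinite sums of operators converge $\sigma$-weakly.

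\section{Locally compact quantum groups and their actions}

\subsection{Locally compact quantum groups}

We fix a locally compact quantum group $\G$ in the sense of \cite{KV}. Write $L=L^\infty(\G)$, let $\Delta$ be the coproduct, and let $\varphi$ be the left Haar weight, with GNS map $\Lambda$ into $H=L^2(\G)$. Let $\hat L\subseteq B(H)$ be the von Neumann algebra of the dual. The multiplicative unitaries $W\in L\ot\hat L$ and $V\in\hat L'\ot L$ satisfy
\begin{equation}\label{EqImpl}
W^*(1\ot x)W=\Delta(x)=V(x\ot1)V^*\qquad(x\in L).
\end{equation}
Their slices by elements of $L_*$ are $\sigma$-weakly dense in $\hat L$ and in $\hat L'$ respectively. For $\mu\in L_*$ and $x$ in the domain of $\Lambda$ one has
\begin{equation}\label{EqW}
(\mu\ot\id)(W^*)\Lambda(x)=\Lambda((\mu\ot\id)\Delta(x)).
\end{equation}
Let $\hat\Lambda$ be the GNS map of the dual left Haar weight. A vector $\eta\in H$ is \emph{right bounded} if $\hat\Lambda(a)\mapsto a\eta$ extends to a bounded operator $R_\eta$. Such vectors are dense. Pontryagin biduality and the definition of the dual weight give, for right bounded $\eta$ and all $\zeta\in H$,
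\begin{equation}\label{EqPlanch}
\Lambda\bigl((\id\ot\omega_{\eta,\zeta})(W^*)\bigr)=R_\eta^*\zeta.
\end{equation}

A \emph{representation} of $\G$ is a unitary $u\in B(H_u)\ot L$ with $(\id\ot\Delta)(u)=u_{12}u_{13}$, where $H_u$ is any Hilbert space. An operator $S$ lies in $\Mor(u,v)$ if $v(S\ot1)=(S\ot1)u$. The symbol $u\ot v$ always denotes the representation $u_{13}v_{23}$. This defines the tensor category $\Rep(\G)$. The \emph{regular representation} is $\lambda=W_{21}$. It is equivalent to $V$, and $\End(\lambda)=\hat L'$. It contains the trivial representation if and only if $\G$ is compact.

By \eqref{EqImpl}, every representation $u$ satisfies
\begin{equation}\label{EqFell}
W_{31}u_{23}u_{21}=u_{21}W_{31},\qquad V_{23}u_{12}=u_{12}u_{13}V_{23}.
\end{equation}
Hence $\lambda\ot u$ and $u\ot\lambda$ are both equivalent to a direct sum of $\dim H_u$ copies of $\lambda$. This is \emph{Fell absorption}.

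\subsection{Actions and crossed products}

\begin{Def}[\cite{Va1}]
An \emph{action} of $\G$ on a von Neumann algebra $P$ is an injective normal unital $^*$-homomorphism $\alpha\colon P\to P\ot L$ with $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$. Its fixed point algebra is $P^\G=\{x\mid\alpha(x)=x\ot1\}$. The action is \emph{ergodic} if $P^\G=\C$. It is \emph{integrable} if the left ideal
\[
\mathfrak n=\{x\in P\mid(\id\ot\varphi)\alpha(x^*x)\text{ is bounded}\}
\]
is $\sigma$-weakly dense in $P$.
\end{Def}

We call an action \emph{indecomposable} if $P^\G\cap Z(P)=\C$. We usually write $\alpha$ for any action, and refer to the action by the name of its algebra.

A representation $u$ amplifies $\alpha$ to the action $\alpha^u(T)=u_{13}(\id\ot\alpha)(T)u_{13}^*$ on $B(H_u)\ot P$. The \emph{crossed product} $\G\ltimes P$ is the von Neumann subalgebra of $B(H)\ot P$ generated by $\alpha(P)_{21}$ and $\hat L'\ot1$. We use the following consequences of the biduality theorem.

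\begin{Theorem}[{\cite[Theorems 2.6 and 2.7]{Va1}}]\label{TheoVaes}
For any action of $\G$ on $P$,
\begin{enumerate}
\item the von Neumann algebra $B(H)\ot P$ is generated by $\alpha(P)_{21}$ and $B(H)\ot1$;
\item the fixed point algebra of $\alpha^\lambda$ is $\G\ltimes P$.
\end{enumerate}
\end{Theorem}

The next lemma is well known.

\begin{Lem}\label{LemInv}
A projection $p\in P$ with $\alpha(p)\leq p\ot1$ lies in $P^\G$.
\end{Lem}

\begin{proof}
Put $q=\alpha(p)$. Then $V_{23}(q\ot1)V_{23}^*=(\alpha\ot\id)\alpha(p)\leq q\ot1$. Slicing gives $(1-q)(1\ot x)q=0$ for all $x\in\hat L'$. As $\hat L'$ is self-adjoint, $q$ commutes with $1\ot\hat L'$. The inequality is therefore an equality, and we conclude by injectivity of $\alpha\ot\id$.
\end{proof}

\section{W$^*$-categories}

\subsection{Generators}

A \emph{W$^*$-category} is a C$^*$-category whose morphism spaces have preduals \cite{GLR}. We always require that projections split and that arbitrary direct sums exist. Functors are linear, $^*$-preserving and normal, so they preserve direct sums. A functor which kills no non-zero object is faithful, because $T^*T$ dominates a positive multiple of a non-zero projection whenever $T\neq0$.

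We write $Y\prec X$ if $Y$ is a subobject of a direct sum of copies of $X$. By comparison of projections, this is equivalent to each of the following conditions:
\begin{itemize}
\item there are $v_i\in\Mor(X,Y)$ with $\sum_iv_iv_i^*=\id_Y$;
\item $\Mor(X,Y')\neq0$ for every non-zero subobject $Y'$ of $Y$.
\end{itemize}
An object $Z$ is a \emph{generator} if $Y\prec Z$ for all $Y$. A natural transformation is determined by its value at a generator. An object $X$ is \emph{simple} if $\End(X)=\C$, and a category is \emph{semi-simple} if every object is a possibly infinite direct sum of simple ones. A category with generator $Z$ is semi-simple exactly when $\End(Z)$ is a direct sum of type I factors.

\subsection{Module W$^*$-categories}

By a \emph{module category} we mean a non-zero W$^*$-category $\D$ with a bifunctor
\[
\Rep(\G)\times\D\to\D,\qquad(u,X)\mapsto u\ot X,
\]
normal in each variable, and with unitary associativity and unit constraints satisfying the usual coherence conditions \cite[Section 2.3]{DY}. We suppress these constraints. A \emph{module functor} is a functor $\Psi$ with natural unitaries $\psi_{u,X}\colon\Psi(u\ot X)\to u\ot\Psi(X)$ which are the identity for the unit object and satisfy
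\begin{equation}\label{EqCoh}
\psi_{u\ot v,X}=(\id_u\ot\psi_{v,X})\psi_{u,v\ot X}.
\end{equation}
Morphisms of module functors are the bounded natural transformations which commute with these unitaries. An \emph{equivalence} of module categories is a module functor which is an equivalence of categories.

\begin{Def}
An object $X$ of a module category $\D$ is \emph{integrable} if $X\prec\lambda\ot Y$ for some $Y$. It is \emph{full} if $\lambda\ot Y\prec\lambda\ot X$ for all $Y$.
\end{Def}

By Fell absorption the integrable objects form a subcategory $\D^\itg$ which is stable under direct sums, subobjects and the action of $\Rep(\G)$. An object $X$ is full precisely when $\lambda\ot X$ generates $\D^\itg$.

\begin{Def}
A module category $\D$ is called
\begin{itemize}
\item \emph{non-degenerate} if $\lambda\ot X\neq0$ for some $X$;
\item \emph{torsion-free} if $\lambda\ot X\neq0$ for all $X\neq0$;
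\item \emph{integrable} if $\Mor(X,\lambda\ot X)\neq0$ for all $X\neq0$;
\item \emph{connected} if for all $X,Y\neq0$ there is $u$ with $\Mor(u\ot Y,X)\neq0$.
\end{itemize}
\end{Def}

The last notion is the one used in \cite{DY}.

\begin{Lem}\label{LemConn}
\begin{enumerate}
\item An integrable module category $\D$ is torsion-free and equals $\D^\itg$. Any generator of $\D$ is full.
\item Let $\D$ be connected and non-degenerate. Then $\lambda\ot X$ is a generator for every $X\neq0$. In particular $\D$ is integrable, and all its non-zero objects are full.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $Y$ is a non-zero subobject of $X$, then $\lambda\ot Y$ is a subobject of $\lambda\ot X$, so $\Mor(Y,\lambda\ot X)\neq0$. Thus $X\prec\lambda\ot X$. The other claims are immediate.

(2) Suppose $\lambda\ot Z\neq0$, and let $X\neq0$. There is $u$ with $\Mor(u\ot\lambda\ot Z,X)\neq0$, so $\Mor(\lambda\ot Z,X)\neq0$ by Fell absorption. Hence $\lambda\ot Z$ is a generator. It remains to see that $\lambda\ot X\neq0$. By connectedness and a maximality argument, $Z$ is a direct sum of subobjects of objects $u_i\ot X$. Each $\lambda\ot u_i\ot X$ is a multiple of $\lambda\ot X$. So $\lambda\ot X=0$ would force $\lambda\ot Z=0$.
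\end{proof}

\subsection{Complete module categories}

Let $\I$ be the category of representations $v\prec\lambda$. It is stable under tensoring on either side with $\Rep(\G)$, but it has no unit object unless $\G$ is compact. This suggests an analogue of the multiplier algebra.

\begin{Def}
For a torsion-free module category $\D$, let $\M(\D)$ be the category of module functors $\I\to\D$, with the module structure $(u\ot F)(v)=F(v\ot u)$. We call $\D$ \emph{complete} if it is torsion-free and the module functor
\[
\iota\colon\D\to\M(\D),\qquad\iota(X)(v)=v\ot X,
\]
is an equivalence.
\end{Def}

Here $\Mor(F,F')$ is a $\sigma$-weakly closed subspace of $\Mor(F(\lambda),F'(\lambda))$, and direct sums and subobjects are formed pointwise. So $\M(\D)$ is indeed a module category.

\begin{Lem}\label{LemMult}
Let $\D$ be torsion-free and $F\in\M(\D)$.
\begin{enumerate}
\item $F$ takes values in $\D^\itg$. Thus $\M(\D)=\M(\D^\itg)$.
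\item The module functors $w\mapsto w\ot F$ and $w\mapsto\iota(F(w))$ from $\I$ to $\M(\D)$ are unitarily isomorphic.
\item $\M(\D)$ is torsion-free, and $\iota$ sends full objects to full objects.
\end{enumerate}
\end{Lem}

\begin{proof}
For $v\in\I$ we have $F(v)\prec F(\lambda\ot\lambda)\cong\lambda\ot F(\lambda)$, which gives (1). For (2), use the unitaries $\psi_{v,w}\colon F(v\ot w)\to v\ot F(w)$. They are natural in both variables, and \eqref{EqCoh} says that they respect the module structure in $v$ as well as in $w$. In particular $\lambda\ot F\cong\iota(F(\lambda))$. This is non-zero if $F\neq0$. If $X\in\D$ is full, then $F(\lambda)\prec\lambda\ot X$ by (1), so $\lambda\ot F\prec\lambda\ot\iota(X)$.
\end{proof}

\section{Equivariant Hilbert W$^*$-modules}

Let $\G$ act on a non-zero von Neumann algebra $P$. All Hilbert modules will be self-dual right modules \cite{Pas}. We write $\cL(E,F)$ for the space of bounded $P$-linear maps. Then $\cL(E)$ is a von Neumann algebra and $E=\cL(P,E)$.

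\begin{Def}[cf.\ \cite{BS,Va2}]
An \emph{equivariant Hilbert $P$-module} is a Hilbert $P$-module $E$ with a normal linear map $\alpha_E\colon E\to E\ot L$ such that
\[
\alpha_E(\xi x)=\alpha_E(\xi)\alpha(x),\qquad\langle\alpha_E(\xi),\alpha_E(\eta)\rangle=\alpha(\langle\xi,\eta\rangle),
\]
such that $(\alpha_E\ot\id)\alpha_E=(\id\ot\Delta)\alpha_E$, and such that $\alpha_E(E)(P\ot L)$ is $\sigma$-weakly total in $E\ot L$. With the equivariant module maps as morphisms, these form a W$^*$-category $\D_P$.
\end{Def}

The map $\xi\ot y\mapsto\alpha_E(\xi)y$ is a unitary $E\ot_\alpha(P\ot L)\to E\ot L$. Conjugating by it gives an action on $\cL(E)$, characterized by $\alpha(T)\alpha_E(\xi)=\alpha_E(T\xi)$. Applying this to $E\oplus F$ defines $\alpha$ on $\cL(E,F)$, and $\Mor(E,F)=\cL(E,F)^\G$.

For a representation $u$, let $u\ot E$ be $H_u\ot E$ with the coaction $u_{13}(\id\ot\alpha_E)$. This makes $\D_P$ a torsion-free module category. The action on $\cL(u\ot E)=B(H_u)\ot\cL(E)$ is $\alpha^u$. Theorem \ref{TheoVaes}(2) therefore gives
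\begin{equation}\label{EqEndCross}
\End(\lambda\ot E)=\G\ltimes\cL(E).
\end{equation}
In particular $\alpha(T)_{21}\in\Mor(\lambda\ot E,\lambda\ot F)$ for every $T\in\cL(E,F)$.

Let $z_E$ be the central projection of $P$ for which $\langle E,E\rangle$ is $\sigma$-weakly total in $Pz_E$.

\begin{Def}[cf.\ \cite{DR2}]
An action on $Q$ is \emph{(equivariantly) Morita equivalent} to the action on $P$ if $Q\cong\cL(E)$ equivariantly for some $E\in\D_P$ with $z_E=1$.
\end{Def}

\begin{Prop}\label{PropDP}
\begin{enumerate}
\item One has $\lambda\ot F\prec\lambda\ot E$ if and only if $z_F\leq z_E$. In particular $E$ is full if and only if $z_E=1$.
\item The module category $\D_P^\itg$ is integrable. It has the generator $\lambda\ot P$, whose endomorphism algebra is $\G\ltimes P$.
\item $\D_P^\itg$ is connected if and only if the action is indecomposable.
\end{enumerate}
\end{Prop}

\begin{proof}
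(1) If $z_F\leq z_E$, there are $T_i\in\cL(E,F)$ with $\sum_iT_iT_i^*=1$. The morphisms $\alpha(T_i)_{21}$ then show that $\lambda\ot F\prec\lambda\ot E$. The converse holds because $z_{\lambda\ot E}=z_E$.

(2) The second sentence follows from (1) and \eqref{EqEndCross}. Let $E\neq0$ be integrable. Since $\alpha(\langle E,E\rangle)\subseteq Pz_E\ot L$, Lemma \ref{LemInv} shows that $z_E$ is invariant. So $Pz_E$ is an object of $\D_P$. There is a non-zero morphism $\lambda\ot P\to E$, and it vanishes on $\lambda\ot P(1-z_E)$. As $\lambda\ot Pz_E\prec\lambda\ot E$, we get $\Mor(\lambda\ot E,E)\neq0$.

(3) If the action is indecomposable, then $z_E=1$ for all $E\neq0$, so $\lambda\ot E$ generates $\D_P^\itg$. If instead $z\neq0,1$ is an invariant central projection, there is no non-zero module map from any $u\ot\lambda\ot Pz$ to $\lambda\ot P(1-z)$.
\end{proof}

The next proposition explains our terminology. It is a variant of the characterization of integrable actions in \cite[Section 5]{Va1}.

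\begin{Prop}\label{PropInt}
The object $P$ of $\D_P$ is integrable if and only if the action on $P$ is integrable.
\end{Prop}

\begin{proof}
The morphisms $P\to\lambda\ot P$ are the elements $\zeta\in H\ot P$ such that
\begin{equation}\label{EqInvVec}
(\id\ot\alpha)(\zeta)=W_{31}^*(\zeta\ot1).
\end{equation}
Let $f\in P^\G$ be the supremum of their right supports. Let $e$ be the supremum of the right supports of the elements of $\mathfrak n$. The object $P$ is integrable exactly when $f=1$, and the action exactly when $e=1$. We show that $e=f$. Represent $P$ standardly on $K$.

For $x\in\mathfrak n$, define $\zeta_x\colon K\to H\ot K$ by $\zeta_x\xi=\sum_k\Lambda((\omega_{e_k,\xi}\ot\id)\alpha(x))\ot e_k$. Normality of $\varphi$ gives $\zeta_x^*\zeta_x=(\id\ot\varphi)\alpha(x^*x)$. The operator $\zeta_x$ commutes with $P'$, so it lies in $H\ot P$. It satisfies \eqref{EqInvVec} by \eqref{EqW} and the coaction identity. Hence $\zeta_x(1-f)=0$. As $f$ is invariant and $(\id\ot\varphi)\alpha$ is faithful, $x(1-f)=0$. Thus $e\leq f$.

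Conversely, let $\zeta$ satisfy \eqref{EqInvVec}, let $\eta\in H$ be right bounded, and put $x=(\eta^*\ot1)\zeta\in P$. For $\xi\in K$ write $\zeta\xi=\sum_k\zeta_k\ot e_k$. By \eqref{EqInvVec},
\[
(\omega_{\xi,\xi}\ot\id)\alpha(x^*x)=\sum_ky_k^*y_k,\qquad y_k=(\id\ot\omega_{\eta,\zeta_k})(W^*).
\]
By \eqref{EqPlanch}, the value of $\varphi$ on this element is at most $\|R_\eta\|^2\|\zeta\|^2\|\xi\|^2$. So $x\in\mathfrak n$ and $x(1-e)=0$. Since the vectors $\eta$ are dense, $\zeta(1-e)=0$. Thus $f\leq e$.
\end{proof}

\section{Reconstruction of the action}

\subsection{Two families of intertwiners}

For a representation $u$ and vectors $\xi\in H_u$ and $\zeta\in H$, put
\[
\theta^u_\xi=u_{21}(1\ot\xi)\colon H\to H\ot H_u,\qquad\kappa_\zeta=WV(1\ot\zeta)\colon H\to H\ot H.
\]
By \eqref{EqFell}, $u_{21}$ intertwines the multiple of $\lambda$ on $H\ot H_u$ with $\lambda\ot u$. Hence $\theta^u_\xi\in\Mor(\lambda,\lambda\ot u)$. Since $\lambda_{21}=W$ and the first leg of $V$ lies in $\End(\lambda)$, we also have $\kappa_\zeta\in\Mor(\lambda,\lambda\ot\lambda)$. From \eqref{EqImpl} we get $WV(x\ot1)=(1\ot x)WV$, that is,
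\begin{equation}\label{EqKappa}
(1\ot x)\kappa_\zeta=\kappa_\zeta x\qquad(x\in L).
\end{equation}

\begin{Lem}\label{LemFormulas}
The following identities hold.
\begin{enumerate}
\item $(\theta^u_\xi)^*\theta^u_\eta=\langle\xi,\eta\rangle1$ and $\sum_k\theta^u_{e_k}(\theta^u_{e_k})^*=1$, and likewise for $\kappa$.
\item $(1\ot S)\theta^u_\xi=\theta^v_{S\xi}$ for $S\in\Mor(u,v)$, and $\theta^{u\ot v}_{\xi\ot\eta}=(\theta^u_\xi\ot1)\theta^v_\eta$.
\item $(1\ot\theta^u_\xi)\kappa_\zeta=(\kappa_\zeta\ot1)\theta^u_\xi$.
\item $\kappa_\zeta^*\theta^\lambda_\eta=(\id\ot\omega_{\zeta,\eta})(V^*)$.
\item $V_{13}(\theta^u_\xi\ot1)V^*=\sum_k\theta^u_{e_k}\ot(\omega_{e_k,\xi}\ot\id)(u)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) expresses the unitarity of $u$ and of $WV$. Part (2) restates the definitions of an intertwiner and of $u\ot v$. Part (3) follows from \eqref{EqKappa}, as the first leg of $u_{21}$ lies in $L$. Part (4) follows from $\theta^\lambda_\eta=W(1\ot\eta)$. For (5), apply the identity $V_{13}u_{21}V_{13}^*=u_{21}u_{23}$ to $1\ot\xi\ot1$.
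\end{proof}

\subsection{The algebra of an object}

For the rest of this section, $\D$ is a torsion-free module category. For an object $X$ we abbreviate $\theta^u_{\xi,X}=\theta^u_\xi\ot\id_X$ and $\kappa_{\zeta,X}=\kappa_\zeta\ot\id_X$. Since $-\ot X$ is a normal functor, Lemma \ref{LemFormulas} carries over to these morphisms.

\begin{Def}\label{DefA}
For $X,Y\in\D$, let $A(X,Y)$ be the space of all $a\in\Mor(\lambda\ot X,\lambda\ot Y)$ such that
\begin{equation}\label{EqA}
(\id_\lambda\ot a)\,\kappa_{\zeta,X}=\kappa_{\zeta,Y}\,a\qquad\text{for all }\zeta\in H.
\end{equation}
We write $A_X=A(X,X)$.
\end{Def}

\begin{Lem}\label{LemA}
The spaces $A(X,Y)$ are $\sigma$-weakly closed, and stable under composition and adjoints. They contain $\id_\lambda\ot T$ for every $T\in\Mor(X,Y)$. Moreover $\theta^u_{\xi,X}\in A(X,u\ot X)$.
\end{Lem}

\begin{proof}
Closedness follows from the normality of $\lambda\ot-$, and stability under composition is clear. By Lemma \ref{LemFormulas}(1), condition \eqref{EqA} is equivalent to
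\begin{equation}\label{EqA2}
\id_\lambda\ot a=\sum_k\kappa_{e_k,Y}\,a\,\kappa_{e_k,X}^*,
\end{equation}
which is stable under adjoints. For $a=\id_\lambda\ot T$, both sides of \eqref{EqA} equal $\kappa_\zeta\ot T$. The last claim is Lemma \ref{LemFormulas}(3).
\end{proof}

Thus $A_X$ is a von Neumann algebra, and $A(X,Y)$ is a corner of $A_{X\oplus Y}$. Consider the normal unital $^*$-homomorphism $j_X\colon\hat L'\to\End(\lambda\ot X)$ given by $j_X(x)=x\ot\id_X$. Put $V_X=(j_X\ot\id)(V)$, and define
\[
\alpha(a)=V_Y(a\ot1)V_X^*\qquad(a\in A(X,Y)).
\]

\begin{Prop}\label{PropAction}
For $a\in A(X,Y)$ and $\xi,\eta\in H$,
\begin{equation}\label{EqKey}
(\id\ot\omega_{\xi,\eta})\alpha(a)=(\theta^\lambda_{\xi,Y})^*(\id_\lambda\ot a)\,\theta^\lambda_{\eta,X}.
\end{equation}
The map $\alpha$ is an action of $\G$ on each $A_X$, and the elements $\id_\lambda\ot T$ are invariant.
\end{Prop}

\begin{proof}
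By \eqref{EqA2} and Lemma \ref{LemFormulas}(4), the right hand side of \eqref{EqKey} equals
\[
\sum_kj_Y\bigl((\id\ot\omega_{\xi,e_k})(V)\bigr)\,a\,j_X\bigl((\id\ot\omega_{e_k,\eta})(V^*)\bigr),
\]
which is the left hand side. Now $a$ is itself a morphism of $\D$, so $\id_\lambda\ot a$ lies in $A(\lambda\ot X,\lambda\ot Y)$. By Lemma \ref{LemA}, the right hand side of \eqref{EqKey} then lies in $A(X,Y)$. The slice map theorem gives $\alpha(A_X)\subseteq A_X\ot L$.

Clearly $\alpha$ is an injective normal unital $^*$-homomorphism. The coaction identity follows from $(\id\ot\Delta)(V)=V_{12}V_{13}$. Finally, $\id_\lambda\ot T$ intertwines $j_X$ with $j_Y$, so it is invariant.
\end{proof}

By Lemma \ref{LemFormulas}(5),
\begin{equation}\label{EqTheta}
\alpha(\theta^u_{\xi,X})=\sum_k\theta^u_{e_k,X}\ot(\omega_{e_k,\xi}\ot\id)(u).
\end{equation}
Together with Lemma \ref{LemFormulas}(1), this shows that
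\[
\Theta_u\colon B(H_u)\ot A_X\to A_{u\ot X},\qquad\xi\eta^*\ot a\mapsto\theta^u_{\xi,X}\,a\,(\theta^u_{\eta,X})^*,
\]
is an isomorphism of von Neumann algebras which carries $\alpha^u$ to $\alpha$.

\begin{Prop}\label{PropCross}
The formula $\pi_X(T)=\Theta_\lambda^{-1}(\id_\lambda\ot T)$ defines an isomorphism $\End(\lambda\ot X)\to\G\ltimes A_X$, with
\[
\pi_X(a)=\alpha(a)_{21}\quad(a\in A_X),\qquad\pi_X(j_X(x))=x\ot1\quad(x\in\hat L').
\]
If $Y$ and $Z$ are integrable, then $T\mapsto\id_\lambda\ot T$ is a bijection $\Mor(Y,Z)\to A(Y,Z)^\G$.
\end{Prop}

\begin{proof}
The first displayed formula is \eqref{EqKey}. The second follows from $(1\ot x)\theta^\lambda_\eta=\theta^\lambda_{x\eta}$. The normal $^*$-homomorphism $\pi_X$ is injective because $\D$ is torsion-free. Its range is fixed by $\alpha^\lambda$, and so lies in $\G\ltimes A_X$ by Theorem \ref{TheoVaes}(2). The range also contains the generators of $\G\ltimes A_X$. Hence $\pi_X$ is an isomorphism, and
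\[
A_{\lambda\ot X}^\G=\id_\lambda\ot\End(\lambda\ot X).
\]
If $Y$ and $Z$ are integrable, there are isometries $v\colon Y\to\lambda\ot X$ and $w\colon Z\to\lambda\ot X$ for a single object $X$, since $\lambda\ot-$ preserves direct sums. For $a\in A(Y,Z)^\G$ we can then write $(\id_\lambda\ot w)a(\id_\lambda\ot v^*)=\id_\lambda\ot T$. It follows that $a=\id_\lambda\ot w^*Tv$.
\end{proof}

\subsection{The comparison functor}

\begin{Theorem}\label{TheoRec}
Let $X$ be a full object of a torsion-free module category $\D$. Then
\[
\Phi_X(Y)=A(X,Y),\qquad\Phi_X(T)a=(\id_\lambda\ot T)a,
\]
defines a module functor $\Phi_X\colon\D\to\D_{A_X}$ with $\Phi_X(X)=A_X$. It restricts to an equivalence $\D^\itg\to\D_{A_X}^\itg$.
\end{Theorem}

\begin{proof}
Being a corner of $A_{X\oplus Y}$, the space $A(X,Y)$ is a self-dual Hilbert $A_X$-module for $\langle a,b\rangle=a^*b$. As $X$ is full, there are $v_i\in\Mor(\lambda\ot X,\lambda\ot Y)$ with $\sum_iv_iv_i^*=1$. Fix a unit vector $\xi\in H$ and put
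\[
b_{ik}=(\theta^\lambda_{\xi,Y})^*(\id_\lambda\ot v_i)\,\theta^\lambda_{e_k,X}\in A(X,Y).
\]
Then $\sum_{i,k}b_{ik}b_{ik}^*=1$. This has two consequences. First, $\sum_{i,k}\alpha(b_{ik})\alpha(b_{ik})^*=1$, which gives the density condition for $\alpha$ on $A(X,Y)$. So $A(X,Y)$ is an equivariant Hilbert module. Second, left multiplication is a bijection
\[
A(Y,Z)\to\cL(\Phi_X(Y),\Phi_X(Z)),
\]
with inverse $R\mapsto\sum_{i,k}R(b_{ik})b_{ik}^*$. This bijection is equivariant because $\alpha$ is multiplicative. Taking fixed points and using Proposition \ref{PropCross}, we see that $\Phi_X$ is fully faithful on $\D^\itg$.

Next, consider the maps
\[
u\ot\Phi_X(Y)\to\Phi_X(u\ot Y),\qquad\xi\ot a\mapsto\theta^u_{\xi,Y}\,a.
\]
They are unitary by Lemma \ref{LemFormulas}(1), equivariant by \eqref{EqTheta}, and natural in $Y$ by bifunctoriality. By Lemma \ref{LemFormulas}(2) they are natural in $u$, and their inverses satisfy \eqref{EqCoh}. For the unit object they are the identity. So $\Phi_X$ is a module functor.

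In particular $\Phi_X$ sends the generator $\lambda\ot X$ of $\D^\itg$ to an object isomorphic to the generator $\lambda\ot A_X$ of $\D_{A_X}^\itg$. The essential image of a fully faithful functor is closed under direct sums and subobjects. Hence the essential image of $\D^\itg$ is $\D_{A_X}^\itg$.
\end{proof}

\begin{Lem}\label{LemNat}
Let $(\Psi,\psi)\colon\D\to\D'$ be a module functor between torsion-free module categories. Then $a\mapsto\psi_{\lambda,Y}\Psi(a)\psi_{\lambda,X}^*$ gives normal equivariant maps $A(X,Y)\to A(\Psi X,\Psi Y)$ which preserve products and adjoints. They send $\id_\lambda\ot T$ to $\id_\lambda\ot\Psi(T)$, and $\theta^u_{\xi,X}$ to $(\id_\lambda\ot\psi_{u,X}^*)\theta^u_{\xi,\Psi X}$. They are bijective if $\Psi$ is fully faithful.
\end{Lem}

\begin{proof}
Use $\psi$ to identify $\Psi(u\ot X)$ with $u\ot\Psi X$. By \eqref{EqCoh} this is unambiguous for iterated tensor products. By naturality, $\Psi(S\ot T)$ becomes $S\ot\Psi(T)$. So $\Psi$ carries equation \eqref{EqA} and the homomorphisms $j_X$ to their counterparts in $\D'$, and all the claims follow.
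\end{proof}

\section{Comparison of the two constructions}

\begin{Prop}\label{PropBack}
Let $\G$ act on $P$. For $E,F\in\D_P$, the map
\[
\rho\colon\cL(E,F)\to A(E,F),\qquad\rho(T)=\alpha(T)_{21},
\]
is an equivariant bijection. In particular $A_E\cong\cL(E)$ and $A_P\cong P$. Under the latter identification, $\Phi_P$ is isomorphic to the identity module functor of $\D_P$.
\end{Prop}

\begin{proof}
Passing to $E\oplus F$, we may assume $E=F$. Put $Q=\cL(E)$. The morphism $\rho(T)$ lies in $L\ot Q$, so it satisfies \eqref{EqA} by \eqref{EqKappa}. The injective normal $^*$-homomorphism $\rho$ is equivariant, since
\[
V_{13}\alpha(T)_{21}V_{13}^*=\bigl((\id\ot\Delta)\alpha(T)\bigr)_{213}=(\rho\ot\id)\alpha(T).
\]
By \eqref{EqEndCross}, the algebra $\End(\lambda\ot E)$ is generated by $\rho(Q)$ and $j_E(\hat L')$. The map $\pi_E$ sends both into $B(H)\ot\rho(Q)$. Consequently $\alpha(A_E)_{21}=\pi_E(A_E)\subseteq B(H)\ot\rho(Q)$. Theorem \ref{TheoVaes}(1), applied to $A_E$, now gives $A_E=\rho(Q)$.

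For invariant $T$ we have $\rho(T)=\id_\lambda\ot T$. For the map $t_\xi\colon E\to u\ot E$ given by $t_\xi\eta=\xi\ot\eta$, we have $\alpha(t_\xi)=u_{13}(\xi\ot1\ot1)$, and so $\rho(t_\xi)=\theta^u_{\xi,E}$. These two facts say that the unitaries $\rho\colon E=\cL(P,E)\to\Phi_P(E)$ form an isomorphism of module functors.
\end{proof}

In the language of Hilbert space representations, the next statement is contained in the equivariant Eilenberg--Watts theorem of \cite{DR3}.

\begin{Prop}\label{PropComplete}
The module category $\D_P$ is complete.
\end{Prop}

\begin{proof}
The functor $\iota$ is faithful since $\D_P$ is torsion-free. Let $\eta\colon\iota(E)\to\iota(E')$ be a morphism. Then $\eta_{\lambda\ot\lambda}=\id_\lambda\ot\eta_\lambda$, so naturality with respect to the $\kappa_\zeta$ gives $\eta_\lambda\in A(E,E')$. Naturality with respect to $\End(\lambda)$ shows that $\eta_\lambda$ is invariant. By Proposition \ref{PropBack}, $\eta_\lambda=\id_\lambda\ot T$ for some $T\in\Mor(E,E')$, and then $\eta=\iota(T)$. Hence $\iota$ is fully faithful.

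By Lemma \ref{LemMult}(3), Theorem \ref{TheoRec} applies to $\M(\D_P)$ and its object $X=\iota(P)$. By Lemma \ref{LemNat} and Proposition \ref{PropBack}, we may identify $A_X$ with $P$, and $\Phi=\Phi_X\colon\M(\D_P)\to\D_P$ then satisfies $\Phi\circ\iota\cong\id$ as module functors. For $F\in\M(\D_P)$, Lemma \ref{LemMult}(2) gives
\[
F(w)\cong\Phi(\iota(F(w)))\cong\Phi(w\ot F)\cong w\ot\Phi(F)
\]
as module functors of $w\in\I$. So $F\cong\iota(\Phi(F))$.
\end{proof}

We can now prove the duality theorems. Two pairs $(\D,X)$ and $(\D',X')$ are called equivalent if there is an equivalence $\Psi\colon\D\to\D'$ of module categories with $\Psi(X)\cong X'$.

\begin{Theorem}\label{TheoPointed}
Let $\G$ be a locally compact quantum group. The assignments $P\mapsto(\D_P,P)$ and $(\D,X)\mapsto A_X$ are mutually inverse bijections between
\begin{enumerate}
\item actions of $\G$ on non-zero von Neumann algebras, up to isomorphism, and
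\item complete module categories with a chosen full object, up to equivalence.
\end{enumerate}
One has $A_X^\G\cong\End(X)$ and $\G\ltimes A_X\cong\End(\lambda\ot X)$. The action on $A_X$ is ergodic if and only if $X$ is simple, and integrable if and only if $X$ is integrable.
\end{Theorem}

\begin{proof}
The assignments are well defined by Propositions \ref{PropDP} and \ref{PropComplete} and Lemma \ref{LemNat}. We know that $A_P\cong P$. Let $\D$ be complete and $X$ full. By Theorem \ref{TheoRec} and Lemma \ref{LemMult}(1), composition with $\Phi_X$ is an equivalence $\M(\D)\to\M(\D_{A_X})$. Since $\Phi_X$ is a module functor, this equivalence sends $\iota(Y)$ to $\iota(\Phi_XY)$, up to an isomorphism natural in $Y$. Both functors $\iota$ are equivalences, so $\Phi_X$ is an equivalence from $(\D,X)$ to $(\D_{A_X},A_X)$. The remaining claims now follow from \eqref{EqEndCross} and Proposition \ref{PropInt}.
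\end{proof}

\begin{Theorem}\label{TheoMorita}
Let $\G$ be a locally compact quantum group. The assignments $P\mapsto\D_P\mapsto\D_P^\itg$ induce bijections between
\begin{enumerate}
\item actions of $\G$ on non-zero von Neumann algebras, up to Morita equivalence;
\item complete module categories which have a full object, up to equivalence;
\item module categories which have a generator and satisfy $\Mor(X,\lambda\ot X)\neq0$ for all $X\neq0$, up to equivalence.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{TheoPointed}, the categories in (2) are those equivalent to some $\D_P$. Each $\D_P^\itg$ is as in (3) by Proposition \ref{PropDP}(2). Conversely, if $\D$ is as in (3) with generator $X$, then $\D\cong\D_{A_X}^\itg$ by Lemma \ref{LemConn}(1) and Theorem \ref{TheoRec}.

It remains to compare the equivalence relations. By Theorem \ref{TheoPointed}, $\D_Q\cong\D_P$ if and only if $Q\cong A_E$ for a full object $E\in\D_P$. By Propositions \ref{PropBack} and \ref{PropDP}(1), this means that $Q$ is Morita equivalent to $P$. An equivalence $\D_Q\cong\D_P$ restricts to the integrable parts. Conversely, an equivalence of the integrable parts gives $\D_Q\cong\M(\D_Q^\itg)\cong\M(\D_P^\itg)\cong\D_P$.
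\end{proof}

We next specialize to quantum homogeneous spaces. The terminology for tensor functors is explained in the appendix.

\begin{Theorem}\label{TheoHom}
Let $\G$ be a locally compact quantum group. Consider actions up to Morita equivalence, and module categories and tensor functors up to equivalence. The assignment $P\mapsto\D_P$ gives a bijection between ergodic actions and complete module categories which have a simple full object. The assignment $P\mapsto\D_P^\itg$ gives bijections between the notions in each of the following lists.
\begin{enumerate}
\item Indecomposable actions; connected non-degenerate module categories; connected faithful tensor functors from $\Rep(\G)$ into the bimodules over a von Neumann algebra.
\item Integrable ergodic actions; connected non-degenerate module categories which have a simple object.
\item Ergodic actions whose crossed product is a direct sum of type I factors; semi-simple connected non-degenerate module categories; connected faithful tensor functors from $\Rep(\G)$ into bi-graded Hilbert spaces.
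\end{enumerate}
\end{Theorem}

\begin{proof}
All the maps from actions to categories are injective by Theorem \ref{TheoMorita}, so we only have to find their ranges. The first assertion follows from Theorem \ref{TheoPointed}. The statements on tensor functors follow from those on categories by Proposition \ref{PropTensor}.

(1) A connected non-degenerate category is integrable and has a generator, by Lemma \ref{LemConn}(2). Now apply Theorem \ref{TheoMorita} and Proposition \ref{PropDP}(3).

(2) If $P$ is integrable and ergodic, then $\D_P^\itg$ is connected by (1), and it contains the simple object $P$ by Proposition \ref{PropInt}. Conversely, let $X$ be a simple object of a connected non-degenerate category $\D$. By Lemma \ref{LemConn} and Theorem \ref{TheoRec}, $\Phi_X$ is an equivalence $\D\to\D_{A_X}^\itg$. So $A_X=\Phi_X(X)$ is a simple integrable object, and the action on $A_X$ is ergodic and integrable.

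(3) By Proposition \ref{PropDP}(2), $\D_P^\itg$ is semi-simple exactly when $\G\ltimes P$ is a direct sum of type I factors. A semi-simple connected non-degenerate category has a simple object, so by (2) it comes from an ergodic action.
\end{proof}

\begin{Rem}
Let $\G$ be compact. Then all module categories are non-degenerate, and the condition on the crossed product in (3) holds for every ergodic action \cite{Boc}. Ergodic actions on von Neumann algebras and reduced ergodic actions on C$^*$-algebras are completions of the same algebraic actions, and the two notions of Morita equivalence agree for them \cite{DR2}.

If $X$ is simple and $u$ is finite-dimensional, then Frobenius reciprocity identifies $\End(u\ot X)$, as a Banach space, with the Hilbert space $\Mor(X,\bar u\ot u\ot X)$. A reflexive C$^*$-algebra is finite-dimensional. So the finite sums of simple objects in a semi-simple $\D$ form a module C$^*$-category in the sense of \cite{DY}, and $\D$ is recovered from it by adding infinite direct sums. In this way Theorem \ref{TheoHom}(3) reduces to \cite[Theorem 6.4]{DY}.
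\end{Rem}

\begin{Rem}
For non-compact $\G$ the three classes of ergodic actions in Theorem \ref{TheoHom} can differ. Take $P=\C$, so that $\D_P^\itg=\I$. For the group $\mathbb R$ this category has no simple object. For $SL_2(\mathbb R)$ it is not semi-simple, but each discrete series representation $u$ is a simple object. The corresponding integrable ergodic action is conjugation on $B(H_u)$.
\end{Rem}

A \emph{Galois object} for $\G$ is an integrable ergodic action whose crossed product is a type I factor \cite{DC}. For compact $\G$, the following result is due to Bichon, De Rijdt and Vaes \cite{BDV}.

\begin{Cor}
Isomorphism classes of Galois objects for $\G$ correspond bijectively to faithful tensor functors from $\Rep(\G)$ to Hilbert spaces, up to unitary monoidal isomorphism.
\end{Cor}

\begin{proof}
Such functors are the non-degenerate module structures on the category of Hilbert spaces, and these are connected. The category $\D_P^\itg$ is equivalent to that of Hilbert spaces exactly when $\G\ltimes P$ is a type I factor. So Theorem \ref{TheoHom}(2) gives a bijection with the Morita classes of Galois objects. A Galois object $P$ is isomorphic to $A_X$ for the unique simple object $X$ of $\D_P^\itg$. Hence Morita equivalent Galois objects are isomorphic.
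\end{proof}

Actions can be transported along monoidal equivalences of compact quantum groups \cite{DV}, and along bi-Galois objects of locally compact ones \cite{DCt}. Our duality gives such a transport directly from an abstract equivalence.

\begin{Cor}
A unitary tensor equivalence $\Rep(\G)\cong\Rep(\G')$ induces a bijection between the isomorphism classes of actions of $\G$ and of $\G'$. It preserves fixed point algebras, integrability and Morita equivalence.
\end{Cor}

\begin{proof}
By Fell absorption, $\I$ is the smallest non-zero two-sided tensor ideal which is closed under direct sums and subobjects. So the equivalence preserves $\I$. The notions of completeness, of full object and of integrable object do not change when $\lambda$ is replaced by another generator of $\I$. Now apply Theorems \ref{TheoPointed} and \ref{TheoMorita}.
\end{proof}

\section{Equivariant homomorphisms}

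Let $\G$ act on $P$ and on $Q$. A normal unital equivariant $^*$-homomorphism $f\colon P\to Q$ gives a module functor $f_\#\colon\D_P\to\D_Q$, $E\mapsto E\ot_fQ$, with a canonical unitary $f_\#(P)\cong Q$. The following proposition turns Theorem \ref{TheoPointed} into an equivalence of categories. It parallels \cite[Theorem 7.1]{DY}, and could also be derived from \cite{DR3}.

\begin{Prop}
The map $f\mapsto f_\#$ is a bijection onto the isomorphism classes of pairs consisting of a module functor $\Psi\colon\D_P\to\D_Q$ and a unitary morphism $\Psi(P)\to Q$.
\end{Prop}

\begin{proof}
Take such a pair, and identify $\Psi(P)$ with $Q$. By Lemma \ref{LemNat} and Proposition \ref{PropBack}, $\Psi$ extends to normal equivariant maps $\tilde\Psi\colon\cL(E,F)\to\cL(\Psi E,\Psi F)$ which preserve products and adjoints. Let $f$ be the resulting map from $\cL(P)=P$ to $Q$. It depends only on the isomorphism class of the pair. For $\Psi=g_\#$ we get $f=g$, because $g_\#(\rho(x))=(\id\ot g)(\alpha(x)_{21})=\rho(g(x))$.

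In general, $\xi\ot q\mapsto\tilde\Psi(\xi)q$ is a natural equivariant isometry $f_\#(E)\to\Psi(E)$. Choose $\xi_i\in E$ with $\sum_i\xi_i\xi_i^*=1$. Then $\sum_i\tilde\Psi(\xi_i)\tilde\Psi(\xi_i)^*=1$, so the isometry is onto. It respects the module structures because $\psi_{u,E}\tilde\Psi(t_\eta)=t_\eta$ for $\eta\in H_u$, again by Lemma \ref{LemNat}.
\end{proof}

\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{section}{0}
\section*{Appendix. Concrete module categories}

\section{Tensor functors into bimodules}

For a non-zero von Neumann algebra $N$, let $\Bim(N)$ be the tensor category of normal Hilbert space bimodules over $N$, with the relative tensor product. For $N=\ell^\infty(J)$ it is the category of $J\times J$-graded Hilbert spaces. By a \emph{tensor functor} $F\colon\Rep(\G)\to\Bim(N)$ we mean a normal strong tensor $^*$-functor with unitary structure maps. Two such functors, for algebras $N$ and $N'$, are \emph{equivalent} if they become unitarily monoidally isomorphic after conjugation by an invertible $N'$-$N$-bimodule. In the bi-graded case such a conjugation only relabels $J$.

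A tensor functor makes the category of normal representations of $N$ into a module category. We call $F$ \emph{connected} if this module category is connected. In the bi-graded case this means that for all $r,s\in J$ some $F_{rs}(u)$ is non-zero.

\begin{Prop}\label{PropTensor}
This construction is a bijection between equivalence classes of tensor functors and equivalence classes of module categories with a generator. Faithful functors correspond to non-degenerate categories, and functors into bi-graded Hilbert spaces to semi-simple ones.
\end{Prop}

\begin{proof}
A W$^*$-category with generator $Z$ is equivalent to the category of normal representations of $N=\End(Z)^{\mathrm{op}}$. Functors between such categories are given by bimodules, with composition given by the relative tensor product \cite{Rie,GLR}. A module structure on $\D$ is the same as a tensor functor into the endofunctors of $\D$. This proves the first claim. If $\D$ is semi-simple, take for $Z$ the sum of one simple object from each isomorphism class, so that $N=\ell^\infty(J)$. Finally, $F(u)=0$ for some $u\neq0$ implies $F(\lambda)=0$ by Fell absorption. So $F$ is faithful exactly when $F(\lambda)\neq0$.
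\end{proof}

\section{Module categories which come from no action}

\begin{Prop}
If $\G$ is compact, every module category is integrable and complete. If $\G$ is not compact, there is a module category with a generator on which $\lambda$ acts as zero. Such a category is equivalent to no $\D_P$ and to no $\D_P^\itg$.
\end{Prop}

\begin{proof}
If $\G$ is compact, then $\lambda$ contains the trivial representation. So $X$ is a subobject of $\lambda\ot X$. Also $\I=\Rep(\G)$, and evaluation at the unit object is inverse to $\iota$.

Suppose that $\G$ is not compact. Every representation decomposes canonically as $w=w_r\oplus w_s$ with $w_r\prec\lambda$ and $\Mor(\lambda,w_s)=0$. Let $\D$ consist of the representations with $w=w_s$. It contains the trivial representation, and it has a generator because $\Rep(\G)$ has one. Let $u$ act on $\D$ by $w\mapsto(u\ot w)_s$. Fell absorption gives
\[
(u\ot(v\ot w)_s)_s=(u\ot v\ot w)_s
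\]
as subspaces of $H_u\ot H_v\ot H_w$. So $\D$ is a module category, and $\lambda$ acts on it as zero. The categories $\D_P$ and $\D_P^\itg$, on the other hand, are torsion-free.
\end{proof}

\begin{Exas}
Let $G$ be a non-compact locally compact group. For a representation $u$, let $H_u^{\mathrm{ap}}$ be the closed span of the finite-dimensional subrepresentations, and let $H_u^{\mathrm{wm}}$ be its orthogonal complement, the weakly mixing part. The tensor product of a weakly mixing representation with any other is weakly mixing. Hence $H_{u\ot v}^{\mathrm{ap}}=H_u^{\mathrm{ap}}\ot H_v^{\mathrm{ap}}$. Moreover $H_\lambda^{\mathrm{ap}}=0$.
\begin{enumerate}
\item The tensor functor $u\mapsto H_u^{\mathrm{ap}}$ defines a connected semi-simple module category with a single simple object, on which $\lambda$ acts as zero. So non-degeneracy cannot be omitted from any of the three lists in Theorem \ref{TheoHom}.
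\item For $J=\{0,1\}$ put
\[
F_{00}(u)=H_u,\qquad F_{01}(u)=0,\qquad F_{10}(u)=H_u^{\mathrm{wm}},\qquad F_{11}(u)=H_u^{\mathrm{ap}}.
\]
Then $F_{rt}(u\ot v)=\bigoplus_sF_{rs}(u)\ot F_{st}(v)$ as subspaces of $H_u\ot H_v$. So $F$ is a faithful tensor functor, and it is not a direct sum. In the associated module category, with simple objects $X_0$ and $X_1$, the object $\lambda\ot X_0$ is a generator while $\lambda\ot X_1=0$. Thus the condition in Theorem \ref{TheoMorita}(3) cannot be weakened to $\D=\D^\itg$. In contrast with the compact case, connectedness of a tensor functor also cannot be replaced by indecomposability under direct sums.
\end{enumerate}
\end{Exas}

\begin{thebibliography}{99}

\bibitem{BS} S. Baaj and G. Skandalis, C$^*$-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante, \emph{K-Theory} 2 (1989), 683--721.

\bibitem{BDV} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} 262 (2006), 703--728.

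\bibitem{Boc} F. Boca, Ergodic actions of compact matrix pseudogroups on C$^*$-algebras, \emph{Ast\'erisque} 232 (1995), 93--109.

\bibitem{DCt} K. De Commer, \emph{Galois coactions for algebraic and locally compact quantum groups}, PhD thesis, K.U. Leuven, 2009.

\bibitem{DC} K. De Commer, Galois objects and cocycle twisting for locally compact quantum groups, \emph{J. Operator Theory} 66 (2011), 59--106.

\bibitem{DY} K. De Commer and M. Yamashita, Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory, \emph{Theory Appl. Categ.} 28 (2013), 1099--1138.

\bibitem{DV} A. De Rijdt and N. Vander Vennet, Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries, \emph{Ann. Inst. Fourier} 60 (2010), 169--216.

\bibitem{DR1} J. De Ro, A categorical interpretation of Morita equivalence for dynamical von Neumann algebras, arXiv:2408.07701.

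\bibitem{DR2} J. De Ro, Morita theory for dynamical von Neumann algebras, arXiv:2410.17407.

\bibitem{DR3} J. De Ro, Equivariant Eilenberg--Watts theorems for locally compact quantum groups, arXiv:2510.06206.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, On braided fusion categories I, \emph{Selecta Math.} 16 (2010), 1--119.

\bibitem{GLR} P. Ghez, R. Lima and J.E. Roberts, W$^*$-categories, \emph{Pacific J. Math.} 120 (1985), 79--109.

\bibitem{JP} C. Jones and D. Penneys, Operator algebras in rigid C$^*$-tensor categories, \emph{Comm. Math. Phys.} 355 (2017), 1121--1188.

\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{Lan} M.B. Landstad, Duality theory for covariant systems, \emph{Trans. Amer. Math. Soc.} 248 (1979), 223--267.

\bibitem{Nes} S. Neshveyev, Duality theory for nonergodic actions, \emph{M\"unster J. Math.} 7 (2014), 413--437.

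\bibitem{Ost} V. Ostrik, Module categories, weak Hopf algebras and modular invariants, \emph{Transform. Groups} 8 (2003), 177--206.

\bibitem{Pas} W.L. Paschke, Inner product modules over B$^*$-algebras, \emph{Trans. Amer. Math. Soc.} 182 (1973), 443--468.

\bibitem{PR} C. Pinzari and J.E. Roberts, A duality theorem for ergodic actions of compact quantum groups on C$^*$-algebras, \emph{Comm. Math. Phys.} 277 (2008), 385--421.

\bibitem{Rie} M.A. Rieffel, Morita equivalence for C$^*$-algebras and W$^*$-algebras, \emph{J. Pure Appl. Algebra} 5 (1974), 51--96.

\bibitem{She} E. Sherman, Ostrik's theorem for operator algebras in a unitary tensor category, arXiv:2611.13424.

\bibitem{Va1} S. Vaes, The unitary implementation of a locally compact quantum group action, \emph{J. Funct. Anal.} 180 (2001), 426--480.

\bibitem{Va2} S. Vaes, A new approach to induction and imprimitivity results, \emph{J. Funct. Anal.} 229 (2005), 317--374.

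\bibitem{VV} S. Vaes and L. Vainerman, Extensions of locally compact quantum groups and the bicrossed product construction, \emph{Adv. Math.} 175 (2003), 1--101.

\bibitem{Wor} S.L. Woronowicz, Tannaka--Kre\u{\i}n duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} 93 (1988), 35--76.

\end{thebibliography}

\end{document}
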